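# Stability of chains of dark solitons with repeated and zero speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chains of dark solitons of one-dimensional nonlinear Schrödinger equations are known to be orbitally stable in the energy space when their speeds are nonzero and strictly increasing and, for general nonlinearities, close to the speed of sound. We prove stability for all speeds satisfying the one-soliton slope condition, including the black soliton. We also allow equal speeds, under a spectral condition which we verify near the speed of sound, for all Gross–Pitaevskii solitons, and for their small perturbations. In these cases a chain is stable if and only if its speeds are nondecreasing. In particular, any number of solitons with nearly equal speeds, in any order, form a stable configuration for all positive and negative times.

## 1. Results

We consider
$$iu_t+u_{xx}+f(|u|^2)u=0,\qquad f\in C^3([0,\infty)),\quad f(1)=0,\quad f'(1)<0. \tag{1}$$
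Put $F(\rho)=\int_\rho^1f$, $c_s^2=-2f'(1)$, $\nu(c)=\sqrt{c_s^2-c^2}$ and $\langle z,w\rangle=\operatorname{Re}z\bar w$. The energy is $E(u)=\int|u_x|^2+F(|u|^2)$, and the energy space consists of the $u\in H^1_{loc}$ with $u_x,\,1-|u|^2\in L^2$.

We use the standard local theory (see [6, 8]). There is a unique maximal solution with $u-u_0$ continuous in $H^1$. It conserves $E$, depends continuously on $H^1$ perturbations of the data, and propagates the property $u_{xx}\in L^2$. It continues as long as $\|u_x\|_2+\|1-|u|^2\|_2$ is bounded.

### Previous results

Béthuel, Gravejat and Smets [4] proved orbital stability of well-separated chains with nonzero speeds $c_1<\dots<c_N$ for the Gross–Pitaevskii equation, $f=1-\rho$. They followed the method of Martel, Merle and Tsai [13], and left open the stability of chains in both time directions. Berthoumieu [1] extended their theorem to general $f$, for strictly increasing speeds close to $c_s$. He assumes a growth bound on $F$ and the inequality $F(\rho)\ge c_s^2(1-\rho)^2/4$.

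For one soliton, orbital stability is treated in [3, 6, 11]. Asymptotic stability is proved in [5, 9, 10] for Gross–Pitaevskii and in [2] near $c_s$. According to [10], a later preprint of Berthoumieu, which I have not seen, treats asymptotic stability of well-prepared chains. Cuccagna and Jenkins [7] treat Gross–Pitaevskii multi-solitons by inverse scattering, for regular weighted perturbations.

For other equations, slow collisions of two solitons are analysed in [12, 14, 16], for perturbations that are small relative to the interaction. I know of no earlier energy-space stability theorem for chains of dark solitons with a repeated speed or with a black soliton.

### Definitions

Let
$$V_c(\eta)=4(1-\eta)F(1-\eta)-c^2\eta^2=\eta^2\big(\nu(c)^2-G(\eta)\big),$$
where $G\in C^2$ and $G(0)=0$. Call $c\in(-c_s,c_s)$ *admissible* if the first positive zero $\eta_c^0\le1$ of $V_c$ is simple, and $\eta_c^0=1$ in case $c=0$. The dark soliton $U_c(x-ct)$ is then given by
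$$U''-icU'+f(|U|^2)U=0,\qquad U(0)=i\operatorname{sgn}(c)\sqrt{1-\eta_c^0},\quad U'(0)=\sqrt{F(1-\eta_c^0)}. \tag{2}$$
The profile $U_0$ is the black soliton.

An admissible speed is **stable** if the momentum $p(c)$ of $U_c$ satisfies the usual slope condition
$$p'(c)=2\int\langle i\partial_cU_c,U_c'\rangle<0 .$$

The linearization at $U=U_c$ is $iw_t=\mathcal Lw$, where
$$\mathcal Lw=-w''+icw'-f(|U|^2)w-2f'(|U|^2)\langle U,w\rangle U .$$
We call $c$ **transparent** if, for every real $\omega\ne0$, the only solution $w=\alpha(x)e^{i\omega t}+\overline{\beta(x)}e^{-i\omega t}$ that is bounded and tends to $0$ as $x\to-\infty$ is zero. This says that no linear wave is trapped or totally reflected by the soliton.

Given speeds $c_1^*,\dots,c_N^*$ and positions $a_1<\dots<a_N$, put
$$\mathbf U_a=\prod_kU_{c_k^*}(\cdot-a_k),\qquad d_k=a_{k+1}-a_k,\qquad \nu_k=\min\big(\nu(c_k^*),\nu(c_{k+1}^*)\big).$$
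Let $\mu_k=\nu_k/2$ if $c_k^*=c_{k+1}^*$, and $\mu_k=\nu_k/8$ otherwise. Define
$$\operatorname{dist}(u,V)=\inf_{\theta\in H^1_{loc}(\mathbb R,\mathbb R)}\big(\|\theta'\|_2+\|e^{-i\theta}u-V\|_{H^1}\big),\qquad 
\Delta(u)=\inf_a\Big(\operatorname{dist}(u,\mathbf U_a)+\sum_{k<N}e^{-\mu_kd_k}\Big).$$

### Statements

**Theorem 1.** *Let $c_1^*\le\dots\le c_N^*$ be stable speeds. Assume that every speed occurring more than once is transparent. There are $\delta_*,A>0$ such that, if $\Delta(u_0)\le\delta_*$, the solution exists for all $t\ge0$ and there are $C^1$ functions $a_k,c_k,\theta_k$ with*
$$\operatorname{dist}(u(t),\mathbf U_{a(t)})+\sum_{k<N}e^{-\mu_kd_k(t)}+\sum_k\big(|c_k-c_k^*|+|a_k'-c_k|+|c_k'|\big)\le A\,\Delta(u_0). \tag{3}$$
*Moreover, every $d_k(t)\to\infty$ as $t\to\infty$. If $c_k^*$ is transparent, then $a_k'(t)$ has a limit $c_k^+$, and $e^{-i\theta_k}u(t,a_k+\cdot)\to U_{c_k^+}$ locally uniformly and weakly in $H^1_{loc}$.*

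**Theorem 2.**

1. *If $f''(1)+3f'(1)<0$, all speeds with $|c|<c_s$ close enough to $c_s$ are stable and transparent.*
2. *If $f=1-\rho$, all speeds $|c|<\sqrt2$ are stable and transparent.*
3. *If $\tilde f\in C^3$ and $\tilde f(1)=0$, the set of $(\varepsilon,c)$ such that $c$ is stable and transparent for $f+\varepsilon\tilde f$ is open.*

**Corollary 3 (slow collisions).** *Let $c$ be stable and transparent, and let $N\ge2$. There are $A,\delta_*>0$ such that the following holds for speeds $c_1,\dots,c_N$ in any order. If*
$$\delta_0:=\operatorname{dist}\Big(u_0,\prod_kU_{c_k}(\cdot-a_k)\Big)+\max_k|c_k-c|+\max_ke^{-\nu(c)d_k/2}\le\delta_*,$$
*then $u$ is global and $\Delta(u(t))\le A\delta_0$ for all $t\in\mathbb R$, where $\Delta$ refers to the speeds $(c,\dots,c)$.*

Theorem 1 contains the main theorems of [1] and [4]. Indeed, when no speed vanishes, (7) below shows that dist may be replaced in (3) and in $\Delta$ by the hydrodynamic $H^1\times L^2$ distance to the sum of the solitons. The improvements are as follows.

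- For strictly ordered speeds only the slope condition is needed. Speeds may be far from $c_s$ or zero, and there is no global assumption on $F$.
- Speeds may coincide, with no relation imposed between the size of the perturbation and the separation. The lower bound on $F$ in [1] forces $f''(1)=0$, so Theorem 2(1) applies to every nonlinearity of [1].
- The ordering is now optimal. If $c_k^*>c_{k+1}^*$, then (15) and (17) below make $d_k$ decrease linearly while $\Delta$ is small, so $\Delta$ cannot stay small.
- Corollary 3 answers the two-sided question of [4] for nearly equal speeds.

I do not know whether transparency can be dropped at repeated speeds.

**Method.** With equal speeds, the error in the monotonicity formula of [1, 4] is not known to be integrable in time, and radiation could remain trapped between two solitons. We use transparency to bound the radiation near a soliton by the radiation flux on its left. Induction along the chain then gives integrated local decay. The remaining momentum exchange is that of a repulsive Toda lattice, whose energy closes the estimate.

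## 2. Preliminaries

### Profiles

Where $u=|u|e^{i\varphi}\neq0$, put $Q[u]=(\eta,v)=(1-|u|^2,-\varphi_x)$. For such pairs we write
$$|(h,g)|^2=h^2+h_x^2+g^2 .$$
The first integrals of (2) show that $Q_c=Q[U_c]$ satisfies $\eta_c'^2=V_c(\eta_c)$ and $v_c=c\eta_c/(2(1-\eta_c))$.

Admissibility is an open condition, and $U_c(x)$ is $C^3$ in $(c,x)$. Near $c=0$ this follows by solving $2s\sqrt{F(s^2)}=c(1-s^2)$ for $s=-iU_c(0)$.

Integrate $(\log\eta_c)'=-\sqrt{\nu^2-G(\eta_c)}$ on $x\ge1$, together with its $c$-derivative. For $|x|\ge1$ and $c$ near an admissible $c^*$ this gives
$$Q_c(x)=M_ce^{-\nu(c)|x|}(1,c/2)+O(e^{-2\nu(c)|x|}), \tag{4}$$
$$\partial_x^jQ_c,\ \partial_x^l\partial_cQ_c=O(e^{-0.99\nu(c^*)|x|})\qquad(j\le3,\ l\le1). \tag{5}$$
Here $M_c>0$ is continuous, and (4) may be differentiated once.

Choose $\vartheta_0\in\mathbb R$ so that $Y=\partial_cU_c-\vartheta_0\,iU_c$ tends to $0$ at $-\infty$. Then $Y$ is bounded and decays at $-\infty$ at the rate in (5). We have
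$$\mathcal L(iU)=\mathcal LU'=0,\qquad \mathcal LY=-iU',\qquad 2\int\langle iY,U'\rangle=p'(c). \tag{6}$$
The functions $iU,U',Y$ are linearly independent on $(-1,1)$: apply $\mathcal L$, and use that $|U|$ is not constant. Fix dual real functionals $\ell_0,\ell_1,\ell_2$, given by test functions in $C_c^\infty(-1,1)$.

### Distance and momentum

Call $[a_k-1,a_k+1]$ the $k$-th *core*. Let $V$ be one soliton or a well-separated chain. Whenever either side is small,
$$\operatorname{dist}(u,V)^2\asymp\sum_k\min_{\theta\in\mathbb R}\|e^{-i\theta}u-V\|^2_{H^1(a_k-2,a_k+2)}+\int_{\text{outside the cores}}|Q[u]-Q[V]|^2. \tag{7}$$
The inequality $\gtrsim$ is immediate. For the converse, take $\theta$ constant on each core and equal to $\arg(u/V)$ at distance at least $2$ from the centres, and interpolate. If no speed vanishes, the choice $\theta=\arg(u/V)$ gives $\operatorname{dist}(u,V)\asymp\|Q[u]-Q[V]\|_{H^1\times L^2}$.

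The momentum is $P=\int\eta v$. As in [3], the integral over a core means $\int\operatorname{Im}(\bar uu_x)-[\arg u]$, the bracket being taken between the endpoints. This is defined modulo $2\pi$ even if $u$ vanishes inside the core. Near a given soliton we fix a continuous determination, and $p(c)=P(U_c)$.

The next lemma uses an augmented Lyapunov functional, as in [6].

**Lemma 4.** *Let $c$ be stable, $U=U_c$ and $S=E-cP$. If $\operatorname{dist}(u,U)$ is small, then $|S(u)-S(U)|\lesssim\operatorname{dist}(u,U)^2$. Moreover, for some $a$ with $|a|\lesssim\operatorname{dist}(u,U)$,*
$$\operatorname{dist}(u,U(\cdot-a))^2\lesssim S(u)-S(U)+C\,(P(u)-p(c))^2 .$$

*Proof.* We use a Hilbert chart, modulo constant phases, whose norm is equivalent to dist by (7). In it $E$ and $P$ are $C^2$, $U$ is a critical point of $S$, and $c\mapsto U_c$ is $C^1$ by (5). We first show that the Hessian $\mathsf q$ of $S$ is coercive up to a compact form, is nonnegative on a hyperplane, and has kernel spanned by the translation mode.

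For $c\ne0$, use the coordinates $r-|U|\in H^1$, where $r=|u|$, and $\tilde v=v-c(1-r^2)/(2r^2)\in L^2$. Then
$$S=\int r_x^2+F(r^2)-\frac{c^2(1-r^2)^2}{4r^2}+r^2\tilde v^2 .$$
Thus $\mathsf q/2$ is the direct sum of a positive multiplier and a Schrödinger operator whose potential tends to $\nu^2$. The kernel of that operator is spanned by $|U|'$, which has one zero. Sturm's theorem gives the claim.

For $c=0$, the profile $U$ is real, odd and increasing. Write $u=e^{i\theta}(U+w_1+iw_2)$, with $w_1\in H^1(\mathbb R)$, $w_2\in H_0^1(-1,1)$, $\theta'\in L^2$, and $\theta$ linear on $[-1,1]$ with $\theta(0)=0$. The map $(w_2,\theta)\mapsto h=w_2+\theta U$ is an isomorphism onto a complement of $\mathbb RU$ in $\{h:h'\in L^2\}$, normed by $\|h'\|_2+|h(0)|$. Expanding $E$ and using $U''=-f(U^2)U$ gives
$$\tfrac12\mathsf q=\int w_1'^2-\big(f(U^2)+2U^2f'(U^2)\big)w_1^2+\int h'^2-f(U^2)h^2 .$$
The first form is nonnegative with kernel $\mathbb RU'$, because $U'>0$. The second equals $\int U^2((h/U)')^2$ when $h(0)=0$. Its kernel is $\mathbb RU$, since the other solution of $h''+f(U^2)h=0$ grows linearly. The claim follows.

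Let $y$ be the tangent to $c\mapsto U_c$. Then $\mathsf q(y,\cdot)=DP$ and $\mathsf q(y,y)=p'(c)<0$. Hence $\mathsf q\ge0$ on $\ker DP$, since otherwise $\mathsf q$ would be negative on a plane. For $z=z_0+sy$ with $z_0\in\ker DP$,
$$\mathsf q(z,z)+2C(DP\,z)^2=\mathsf q(z_0,z_0)+s^2(p'+2Cp'^2).$$
For large $C$ this form is nonnegative and vanishes only on $\ker\mathsf q$. It is therefore coercive on any closed complement of that kernel.

Fix $0\le\psi\in C_c^\infty(1,2)$, $\psi\neq0$, and translate $u$ so that $\int(|u|-|U|)\psi=0$. This linear condition defines such a complement. Taylor's formula concludes the proof. ∎

## 3. Transparent solitons

In this section we identify $\mathbb C$ with $\mathbb R^2$, write $J$ for multiplication by $i$, and complexify. Time-harmonic solutions then correspond to solutions $\phi:\mathbb R\to\mathbb C^2$ of $(\mathcal L-i\omega J)\phi=0$. Let $H^m_\gamma=e^{\gamma x}H^m$ and $L^2_\gamma=H^0_\gamma$.

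The limiting equations at $\pm\infty$ have solutions proportional to $e^{i\xi x}$ when
$$\xi^2(\xi^2+c_s^2)-(c\xi-\omega)^2=\xi^4+\nu^2\xi^2+2c\omega\xi-\omega^2=0. \tag{8}$$
Both maps $\xi\mapsto c\xi\pm\xi\sqrt{\xi^2+c_s^2}$ are diffeomorphisms of $\mathbb R$. So for real $\omega\neq0$ there are two simple real roots $\xi_1,\xi_2$ and two roots $r\pm is$ with $s>0$. For $\omega=0$ the roots are $0,0,\pm i\nu$.

The sum of the squares of the roots is $-2\nu^2$, so $s^2=\nu^2+r^2+(\xi_1^2+\xi_2^2)/2$. All roots are therefore $O(s)$, and the coefficient of $\xi$ gives the second bound in
$$s\ge\nu,\qquad s\gtrsim|c\omega|^{1/3}. \tag{9}$$

For $\omega\ne0$, Levinson's theorem gives at each end a basis of solutions asymptotic to these four exponentials. In particular, the solutions tending to $0$ at $-\infty$ form a line and decay like $e^{sx}$. For $0<\gamma<s$, a solution lies in $H^2_\gamma$ exactly when it is bounded and tends to $0$ at $-\infty$.

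For fixed $\gamma>0$ and large $|\omega|$ we have, uniformly in $c$,
$$\|z\|_{H^1_\gamma}+|\omega|^{1/2}\|z\|_{L^2_\gamma}\lesssim\|(\mathcal L-i\omega J)z\|_{L^2_\gamma}. \tag{10}$$
To see this, drop the bounded potential and diagonalize $J$. The symbols are $\xi^2\pm(c\xi-\omega)$ on $\operatorname{Im}\xi=-\gamma$. Their real parts have size $\gtrsim|\omega|$ if $|\xi|^2\le|\omega|/2$, and otherwise their imaginary parts have size $\gtrsim|\xi|$. The potential is then absorbed.

**Lemma 5.** *Let $c$ be stable and transparent, and let $0<\gamma<\nu/2$. For all $\omega\in\mathbb R$, $\lambda\in\mathbb C^2$ and $z\in H^2_\gamma$ with $\ell_1z=\ell_2z=0$,*
$$\|z\|_{H^1_\gamma}+|\lambda|\lesssim\|(\mathcal L-i\omega J)z+\lambda_1JU'+\lambda_2JY\|_{L^2_\gamma}. \tag{11}$$

*Proof.* Let $\mathsf r$ be the function on the right. Applying $\ell_jJ^{-1}$ gives $|\lambda|\lesssim\|\mathsf r\|_{L^2_\gamma}+\|z\|_{L^2_\gamma}$, uniformly in $\omega$. With (10), this proves (11) for large $|\omega|$.

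For bounded $\omega$, (8) has no root on $\operatorname{Im}\xi=-\gamma$. The two limiting operators are thus uniformly invertible from $H^2_\gamma$ to $L^2_\gamma$. Cutting off near $\pm\infty$ gives, for some $R$,
$$\|z\|_{H^2_\gamma}\lesssim\|\mathsf r\|_{L^2_\gamma}+|\lambda|+\|z\|_{H^1(-R,R)}.$$
By compactness it suffices to prove that $\mathsf r=0$ implies $z=0$ and $\lambda=0$. Let $Z=\operatorname{span}(U',Y)\subset H^2_\gamma$.

If $\omega\ne0$, (6) shows that $\mathcal L-i\omega J$ maps $Z$ bijectively onto $JZ$. Hence $z$ differs by an element of $Z$ from a homogeneous solution in $H_\gamma^2$. That solution vanishes by transparency.

If $\omega=0$, pairing with $U'$ gives $\lambda_2p'(c)=0$. Hence $\mathcal L(z-\lambda_1Y)=0$. The limiting spatial exponents are $0,0,\pm\nu$, so the solutions in $H^2_\gamma(\mathbb R_-)$ form a line, which is spanned by $U'$.

In both cases $z\in Z$. The constraints give $z=0$, and then $\lambda=0$. ∎

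### Proof of Theorem 2(3)

The profiles depend continuously on $(\varepsilon,c)$, with locally uniform bounds (5). So $p'(c)$, the coefficients of $\mathcal L$ in $L^\infty$, and $U',Y$ in $L^2_\gamma$ are continuous. Therefore (11) persists under perturbation, with the same $\ell_1,\ell_2$.

Conversely, (11) implies transparency. Given a homogeneous solution $\phi\in H^2_\gamma$, add an element of $Z$ to meet the constraints. Then (11) shows that $\phi\in Z$, and $\mathcal L-i\omega J$ is injective on $Z$ for $\omega\ne0$. ∎

### Proof of Theorem 2(2)

Here $U=\frac{\nu}{\sqrt2}\tanh\frac{\nu x}2+\frac{ic}{\sqrt2}$ and $p'(c)=-2\nu$. The equations for $\alpha,\beta$ are
$$\alpha''-ic\alpha'+(1-2|U|^2-\omega)\alpha=U^2\beta,\qquad \beta''+ic\beta'+(1-2|U|^2+\omega)\beta=\bar U^2\alpha .$$
Let $\xi$ be the root of (8) with $\operatorname{Im}\xi<0$. One of the two solutions $\zeta$ of $\zeta^{-1}-\zeta=\sqrt2\,\xi$ satisfies $\omega-c\xi=(\zeta^2-\zeta^{-2})/2$. The classical squared eigenfunctions
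$$\alpha=e^{i\xi x}(U-i/\zeta)^2,\qquad\beta=e^{i\xi x}(\bar U+i\zeta)^2$$
solve the system. Indeed, since $U'=(1-|U|^2)/\sqrt2$, the two left sides equal
$$e^{i\xi x}\big(1-|U|^2-i\zeta(U-i/\zeta)\big)^2\quad\text{and}\quad e^{i\xi x}\big(1-|U|^2+i\zeta^{-1}(\bar U+i\zeta)\big)^2 .$$

This solution spans the line of solutions vanishing at $-\infty$. It is bounded only if $U(+\infty)=i/\zeta$, that is, $\zeta=(c+i\nu)/\sqrt2$. In that case $\xi=-i\nu$ and $\omega=0$. ∎

### Proof of Theorem 2(1)

Since $U_{-c}=\overline{U_c}$, we may take $c>0$. We have $b:=G'(0)=-\frac23(f''(1)+3f'(1))>0$, so speeds near $c_s$ are admissible.

Define $\Gamma\in C^1$ near $0$ by $\Gamma(G(\eta))=\eta/((1-\eta)G'(\eta))$. The substitution $G(\eta_c)=\nu^2\sigma$ gives
$$p(c)=c\nu\int_0^1\Gamma(\nu^2\sigma)(1-\sigma)^{-1/2}d\sigma .$$
Hence $dp/d\nu\sim4c_s\nu^2/b^2$, and $p'(c)<0$ for small $\nu$.

For transparency we pass to the KdV limit, as is done for another model in [15]. We use the following result of Pego and Weinstein [17, §2], stated after the reflection $y\mapsto-y$.

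> For $0<\gamma<1/\sqrt3$, let $\mathcal A=\partial_y(-\partial_y^2+1-3\operatorname{sech}^2(y/2))$ act in $L^2_\gamma$ with domain $H^3_\gamma$. Its only spectrum on the imaginary axis is the isolated eigenvalue $0$, of geometric multiplicity one and algebraic multiplicity two.

*A scalar equation.* Write $\eta=\eta_c$, $\rho=1-\eta$ and $\lambda=i\omega$. Let $(h,g)e^{\lambda t}$ be the perturbation of $Q_c$ that corresponds to a bounded solution $\phi\ne0$ vanishing at $-\infty$. With $j=2\rho g-ch/\rho$, the linearized hydrodynamic equations are
$$\lambda h=-j',\qquad 2\lambda g=-(\mathcal Sh-cj/\rho^2)',\qquad\mathcal S=-\partial\rho^{-1}\partial+W .$$
The potential is determined by $\mathcal S\eta'=0$:
$$W=\frac{d}{d\eta}\frac{V_c'(\eta)}{2(1-\eta)}=\nu^2-3b\eta+O(\nu^2\eta+\eta^2).$$
Put $\partial^{-1}=\int_{-\infty}^x$, which is bounded on $L^2_\gamma$. Eliminating $j=-\lambda\partial^{-1}h$, we find that $h\ne0$ and
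$$\mathsf T(\lambda)h:=(\mathcal Sh)'+2c\lambda\rho^{-2}h+c\lambda(\rho^{-2})'\partial^{-1}h-\lambda^2\rho^{-1}\partial^{-1}h=0. \tag{12}$$
Differentiating the profile equation in $c$ gives $\mathcal S\partial_c\eta=c(\rho^{-2}-1)$. Consequently
$$\mathsf T(\lambda)(\eta'-\lambda\partial_c\eta)=O(\lambda^2). \tag{13}$$

As $\nu\to0$, the function $b\nu^{-2}\eta(y/\nu)$ converges to $\operatorname{sech}^2(y/2)$. The convergence is locally uniform by the profile equation, and then uniform by monotonicity. The equation gives the same for two derivatives. Hence $\nu^{-2}W(y/\nu)\to1-3\operatorname{sech}^2(y/2)$ in $C^1_b$.

Suppose now that transparency fails at $(c_n,\omega_n)$, with $c_n\to c_s$. By (9) and (10) with $\gamma=1$, the sequence $\omega_n$ is bounded. Rescale by $y=\varkappa x$ and $\lambda=\varkappa^3\Lambda$, and divide (12) by $\varkappa^3$. Call the resulting operators $\mathsf T_n(\Lambda):H^3_\gamma\to L^2_\gamma$. In both cases below, (9) puts the rescaled $h$ in $H^3_\gamma$ for every sufficiently small fixed $\gamma$. We pass to subsequences freely.

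*Case 1: $|\omega_n|/\nu(c_n)^3\to\infty$.* Take $\varkappa=|\omega_n|^{1/3}\to\varkappa_0$, so that $\Lambda=\pm i$. The operators converge in norm to $-\partial^3+2c_s\Lambda-\varkappa_0^2\Lambda^2\partial^{-1}$. Its symbol has at most four zeros, so it is invertible for all but finitely many $\gamma$. This is a contradiction.

*Case 2: $|\omega_n|/\nu(c_n)^3$ is bounded.* Take $\varkappa=\nu(c_n)$. Then $\mathsf T_n(\Lambda)\to\mathsf T_\infty(\Lambda)=\mathcal A+2c_s\Lambda$ in norm, locally uniformly in $\Lambda\in\mathbb C$. The nonzero numbers $\Lambda_n=i\omega_n/\varkappa^3$ must therefore tend to $0$.

Fix $e\notin\operatorname{Ran}\mathcal A$ and a functional $\ell$ that is nonzero on $\ker\mathcal A$. For small $\Lambda$ and large $n\le\infty$, the map
$$(h,\sigma)\mapsto(\mathsf T_n(\Lambda)h+\sigma e,\ \ell h)$$
is invertible. Let $\sigma_n(\Lambda)$ be the second component of the preimage of $(0,1)$. These functions are analytic and converge to $\sigma_\infty$.

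The function $\sigma_n$ vanishes at $\Lambda_n$, and by (13) it vanishes at least twice at $0$. By Hurwitz's theorem, $\sigma_\infty=O(\Lambda^3)$. Expanding the preimage in $\Lambda$ then gives a Jordan chain of length three for $\mathcal A$, a contradiction. ∎

## 4. Decomposition, momentum and energy

We turn to Theorem 1. Let $0<\delta_0\le\delta$, and assume that $\Delta(u_0)\le\delta_0$ and $\Delta(u(t))\le\delta$ on $[0,T]$. We shall prove that, for small $\delta$,
$$\Delta(u(t))\le C\delta_0+\delta/2\quad\text{on }[0,T]. \tag{14}$$
Constants depend only on $f$ and the speeds, unless a subscript says otherwise. The symbol $o(\cdot)$ refers to $\delta\to0$, uniformly in $u$ and $T$. Estimates made at a fixed time hold at $t=0$ with $\delta_0$ in place of $\delta$.

Fix $\bar c$ with $\max|c_k^*|<\bar c<c_s$. For some $\kappa>0$, the form
$$\mathcal T_2(h,g)=\tfrac34h_x^2+\tfrac{c_s^2}4h^2+g^2$$
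satisfies $\mathcal T_2-\sigma hg\ge\kappa|(h,g)|^2$ whenever $|\sigma|\le\bar c$. Fix $0<\tau\le\min(\kappa,\min_k\nu(c_k^*)/10)$.

### 4.1 Modulation

Near-minimizing positions in the definition of $\Delta$ are determined up to $O(\delta)$ by the $N$ dips of $|u|$. The implicit function theorem gives $C^1$ functions $a_k,c_k,\theta_k$ such that
$$w_k(t,y)=e^{-i\theta_k}u(t,a_k+y)-U_{c_k}(y)$$
is annihilated by the functionals $\ell_0,\ell_1,\ell_2$ of the speed $c_k^*$, and
$$\operatorname{dist}(u,\mathbf U_a)+\sum e^{-\mu_kd_k}+\sum\big(|c_k-c_k^*|+\|w_k\|_{H^1(-1,1)}\big)\lesssim\delta. \tag{15}$$
Dropping the index, we have
$$iw_t-\mathcal L_cw=\theta'(U_c+w)+i(a'-c)(U_c+w)_y-ic'\partial_cU_c+O(|w|^2). \tag{16}$$
Differentiating the three constraints gives
$$|\theta_k'|+|a_k'-c_k|+|c_k'|\lesssim\|w_k\|_{L^2(-1,1)}. \tag{17}$$

The *gaps* are $\Omega_k=(a_k+1,a_{k+1}-1)$ for $0\le k\le N$, with $a_0=-\infty$ and $a_{N+1}=\infty$. On them $|u|$ is bounded below. A bounded gap is *neutral* if $c_k^*=c_{k+1}^*$ and *opening* otherwise. In an opening gap, $d_k'\gtrsim1$.

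Let $R_k=Q_{c_k}(\cdot-a_k)$ and $R_0=R_{N+1}=0$. On $\Omega_k$ put
$$\epsilon=(h,g)=Q[u]-R_k-R_{k+1}.$$
By (5), (7) and (15), $\int_{\Omega_k}|\epsilon|^2\lesssim\delta^2$. Define
$$n_k^2=\|w_k\|^2_{H^1(-1,1)}+\int_{\Omega_{k-1}\cup\Omega_k}e^{-\tau|x-a_k|}|\epsilon|^2,\qquad I=\sum_{k=1}^{N-1}e^{-1.6\nu_kd_k},$$
with $n_0=n_{N+1}=0$. Both $n_k^2$ and $I$ are $O(\delta^2)$.

Outside the core, $u$ is recovered from $Q[u]$ and $u(a_k\pm1)$ by integrating $v$. Hence, whenever the adjacent gaps are longer than $2B$,
$$\|w_k\|_{H^1(-B,B)}\le C_B(n_k+I^{1/2}). \tag{18}$$

### 4.2 Momentum balance

**Lemma 6.** *Let $0\le\psi(t,x)\le1$ be supported in $\overline{\Omega_k(t)}$, with $\psi_t,\psi_x,\psi_{xx}$ continuous and bounded. Put $\Psi=\psi+|\psi_x|+|\psi_{xx}|$. Then*
$$\frac d{dt}\int\psi hg=\int\Big(\psi_thg+\psi_x\mathcal T_2(\epsilon)+\tfrac12\psi_{xx}hh_x\Big)+\mathrm{Err},$$
$$|\mathrm{Err}|\lesssim\delta\int(|\psi_x|+|\psi_{xx}|)|\epsilon|^2+\sum_{j=k,k+1}n_j^2\,\big\|\Psi e^{-\tau|x-a_j|}\big\|_\infty+I .$$

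*Proof.* Let $e=\frac{\eta_x^2}{4(1-\eta)}+(1-\eta)v^2+F(1-\eta)$. In the gap, (1) reads
$$\eta_t=-\partial_xe_v,\qquad v_t=-\partial_x(e_\eta-\partial_xe_{\eta_x}).$$
Put $R=R_k+R_{k+1}$ and $K(t,x;h,h_x,g)=e(R+\epsilon)-e(R)-De(R)\epsilon$. Let $K_1,K_2,K_3$ be the derivatives of $K$ in its last three arguments, and $K_x$ its explicit $x$-derivative. Then
$$h_t=-\partial_xK_3-r_1,\qquad g_t=-\partial_x(K_1-\partial_xK_2)-r_2,$$
where $(r_1,r_2)$ is the residual of $R$. The chain rule gives
$$\partial_t(hg)+\partial_x\mathcal T-\partial_x^2(hK_2)=-K_x-gr_1-hr_2,\qquad\mathcal T=hK_1+2h_xK_2+gK_3-K. \tag{19}$$

Put $\varpi_j=e^{-2\tau|x-a_j|}$. Since $e$ is quadratic in $(\eta_x,v)$,
$$|\mathcal T-\mathcal T_2|+|hK_2-\tfrac12hh_x|\lesssim(\delta+\varpi_k+\varpi_{k+1})|\epsilon|^2,\qquad|K_x|\lesssim(\varpi_k+\varpi_{k+1})|\epsilon|^2 .$$
The residual consists of modulation terms and products of the two tails. By (5) and (17),
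$$|r_1|+|r_2|\lesssim n_k\varpi_k+n_{k+1}\varpi_{k+1}+e^{-0.95\nu_kd_k},$$
the last term being absent in unbounded gaps. On $\Omega_k$ we have $|\epsilon|e^{-0.95\nu_kd_k}\le\varpi_k|\epsilon|^2+e^{-1.7\nu_kd_k}$. Integrating (19) against $\psi$ now gives the estimate.

The computation is valid when $u_{xx}\in L^2$. Its time-integrated form involves only $h,h_x,g$, so it extends to energy solutions by approximation, with $R$ and $\psi$ held fixed. ∎

Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Let $X_k=(a_k+a_{k+1})/2$. Set $\chi_0=1$, $\chi_N=0$ and
$$\chi_k=\chi(x-X_k)\ \text{ in a neutral gap},\qquad\chi_k=\chi\big(6(x-X_k)/d_k\big)\ \text{ in an opening gap}.$$
Define the excess momenta
$$m_k=\int(\chi_{k-1}-\chi_k)\eta v-p(c_k^*).$$
Write $Q=Q[u]$. Identity (19) with $R=0$ gives $m_k'=\Phi_{k-1}-\Phi_k$, where $\Phi_0=\Phi_N=0$ and
$$\Phi_k=\int\Big(\partial_t\chi_k\,\eta v+\partial_x\chi_k\,\mathcal T_2(Q)+\tfrac12\partial_x^2\chi_k\,\eta\eta_x\Big)+O(\delta)\int\big(|\partial_x\chi_k|+|\partial_x^2\chi_k|\big)|Q|^2. \tag{20}$$

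Zeros of $u$ in the core do not affect this formula. For a compactly supported weight $\psi$ equal to $1$ on the core, we have $\int\psi\eta v=\int\psi\operatorname{Im}(\bar uu_x)+\int\psi_x\arg u$ modulo $2\pi$. Since $\operatorname{Im}(\bar uu_x)$ obeys a local conservation law everywhere, the time derivative involves only the region where $\psi$ varies.

Next expand $\eta v$ about $R_k$. The core and the terms $R_k\cdot\epsilon$ contribute $O(n_k)$. By (5) and (15), all other corrections are $O(\delta^{1.8})$. Thus
$$m_k=p'(c_k^*)(c_k-c_k^*)+O(n_k)+o(\delta),\qquad|m_k|\lesssim\delta. \tag{21}$$

### 4.3 Energy

Let $\mathcal G=E(u)-\sum_kE(U_{c_k^*})-\sum_kc_k^*m_k$.

**Lemma 7.** *We have $|\mathcal G|\lesssim\delta^2$. For $L\ge1$ and $\delta$ small depending on $L$,*
$$C^{-1}\Delta(u)^2\le\mathcal G+C\sum m_k^2+C_L\sum e^{-2\mu_kd_k}+C\delta^2/L .$$

*Proof.* Put $\varrho=\delta^2/L+C_L\sum e^{-2\mu_kd_k}$. By (4), (15) and averaging over intervals of length $L$, we can choose cut points at which $\eta^2\lesssim\varrho$, as follows.

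- In a neutral gap, take one point $x_k^+=x_{k+1}^-$ within $L$ of $X_k$.
- In an opening gap, take $x_k^+$ within $L$ of $a_k+d_k/4$, and $x_{k+1}^-$ within $L$ of $a_{k+1}-d_k/4$.

Set $x_1^-=-\infty$ and $x_N^+=\infty$. Let $u_k=u$ on $[x_k^-,x_k^+]$, extended with constant phase and with $\eta=\eta(x_k^\pm)e^{-|x-x_k^\pm|}$. The extension has energy $O(\varrho)$ and no momentum. Moreover,
$$\operatorname{dist}(u_k,U_{c_k^*}(\cdot-a_k))\le C_L\delta,\qquad P(u_k)-p(c_k^*)=m_k+O_L(\delta^2).$$

The function $\sigma=\sum c_k^*(\chi_{k-1}-\chi_k)$ equals $c_k^*$ on $[x_k^-,x_k^+]$. With $S_k=E-c_k^*P$ we therefore have
$$\mathcal G=\sum_k\big(S_k(u_k)-S_k(U_{c_k^*})\big)+\sum_{\rm opening}\int_{x_k^+}^{x_{k+1}^-}(e-\sigma\eta v)+O(\varrho).$$
The last integrands are comparable to $|Q|^2$, because $|\sigma|\le\bar c$ and $\eta$ is small there. Lemma 4 with $L=1$ gives $|\mathcal G|\lesssim\delta^2$.

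Lemma 4 also provides centres $\tilde a_k=a_k+O_L(\delta)$. Splitting the right side of (7) at the cut points gives
$$\operatorname{dist}(u,\mathbf U_{\tilde a})^2\lesssim\sum_k\operatorname{dist}(u_k,U_{c_k^*}(\cdot-\tilde a_k))^2+\sum_{\rm opening}\int_{x_k^+}^{x_{k+1}^-}|Q|^2+\varrho .$$
The lower bound of Lemma 4 concludes the proof. ∎

### 4.4 Opening gaps

This is the monotonicity argument of [4, 13]. In an opening gap, $\partial_t\chi_k=-\sigma\,\partial_x\chi_k$, where $\sigma$ is now a convex combination of $a_k'$ and $a_{k+1}'$. Also $\int|Q|^2\lesssim\delta^2$ over the support of $\partial_x\chi_k$. So (20) gives
$$\Phi_k\ge\frac\kappa2\int\partial_x\chi_k|Q|^2-C\delta^2d_k^{-2},\qquad\int_0^Td_k^{-2}dt\lesssim\frac1{d_k(0)}=o(1).$$
Since $\mathcal G'=-\sum_{\rm opening}(c_{k+1}^*-c_k^*)\Phi_k$ and $|\mathcal G|\lesssim\delta^2$, we obtain
$$\mathcal G(t)\le C\delta_0^2+o(\delta^2),\qquad\int_0^T\Big(|\Phi_k|+\int\partial_x\chi_k\,(|Q|^2+|\epsilon|^2)\,dx\Big)dt\lesssim\delta^2 \tag{22}$$
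for every opening gap. To pass from $Q$ to $\epsilon$ we used that the squared tails are $O(e^{-2\mu_kd_k})$ on the support of $\partial_x\chi_k$.

## 5. Integrated local decay

Put $D_k=\int_0^Tn_k^2\,dt$ and $\mathcal R=\delta^2+\int_0^TI\,dt$.

**Proposition 8.** *If $c_k^*$ is transparent, then $D_k\lesssim\mathcal R$.*

*Proof.* **Step 1: crossing a gap.** For a $C^1$ path $X(t)\in\overline{\Omega_k(t)}$ with $|X'|\le\bar c$, define
$$\mathcal F_k[X]=\int_0^T\!\!\int_{\Omega_k}e^{-\tau|x-X(t)|}|\epsilon|^2\,dx\,dt .$$
Let $\Theta(x)=(1+e^{\tau x})^{-1}$, so that $-\Theta'\asymp e^{-\tau|x|}$ and $|\Theta''|\le\tau|\Theta'|$. Apply Lemma 6 with
$$\psi=\chi(x-a_k-2)\,\chi(a_{k+1}-2-x)\,\Theta(x-X),$$
where a cutoff at an infinite endpoint is read as $1$.

Away from the two cutoffs, the main integrand is at most $-\frac\kappa2|\Theta'||\epsilon|^2$. The regions within distance $3$ of $a_k$ and $a_{k+1}$ are bounded by $n_k^2$ and $n_{k+1}^2$, times the size of $\Theta$ there. Also
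$$\Theta(x-X)\,e^{-\tau|x-a_{k+1}|}\le e^{-\tau(a_{k+1}-X)}.$$
Since $|\int\psi hg|\lesssim\delta^2$, integration in time gives
$$\mathcal F_k[X]\lesssim\mathcal R+D_k+\int_0^Te^{-\tau(a_{k+1}-X)}n_{k+1}^2\,dt. \tag{23}$$

Let $B$ be a large constant, and take $\delta$ small depending on $B$. If $k=0$, or if the gap $k$ is opening, then
$$\mathcal F_k[a_{k+1}-B]\lesssim\mathcal R+e^{-\tau B}D_{k+1}. \tag{24}$$
For $k=0$ this is (23). For an opening gap, replace the first factor of $\psi$ by $\chi_k$. The terms in which $\chi_k$ is differentiated contribute $O(\delta^2)$, by (22) and $\int d_k^{-2}dt=o(1)$. The error involving $n_k$, and the part of $\mathcal F_k$ where $\chi_k<1$, are bounded by $C\delta^2\int e^{-\tau d_k/4}dt\lesssim\delta^2$.

**Step 2: crossing a soliton.** Let $c_k^*$ be transparent. Write $w=w_k$ and $n=n_k$, and let $U,Y,\mathcal L$ refer to the fixed speed $c_k^*$. We work in the variable $y=x-a_k$. Let $\mathfrak e(t)$ denote any quantity bounded by $C_B(\delta n+I^{1/2})$. All other constants are independent of $B$.

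By (16)–(18), on $|y|\le B+2$,
$$iw_t-\mathcal Lw=\lambda_0U+\lambda_1iU'+\lambda_2iY+\mathsf r,\qquad|\lambda_1|+|\lambda_2|\lesssim n,\quad\|\mathsf r\|_2\le\mathfrak e,$$
with real $\lambda_j(t)$. On $1\le|y|\le B+2$, linearizing $Q[\cdot]$ gives
$$\epsilon=\big(-2|U|^2\operatorname{Re}(w/U),\ -\partial_y\operatorname{Im}(w/U)\big)+O_{H^1\times L^2}(\mathfrak e). \tag{25}$$

We normalize the phase on the left. Put
$$\tilde w=w-\vartheta\,iU,\qquad\vartheta(t)=\int\chi'(y+B+1)\operatorname{Im}(w/U)\,dy .$$
Then $\tilde w$ satisfies (25), the constraints $\ell_1\tilde w=\ell_2\tilde w=0$, and the same equation as $w$ with a new coefficient $\tilde\lambda_0$.

Write $\|\epsilon\|_{(s,s')}^2=\int_s^{s'}|\epsilon|^2$. By (25) and Poincaré's inequality,
$$\|\tilde w\|_{H^1(-B-2,-B)}\lesssim\|\epsilon\|_{(-B-2,-B)}+\mathfrak e .$$
Integrating the phase from $y=1$ gives
$$\|\tilde w\|_{H^1(B,B+2)}\lesssim\|\tilde w\|_{H^1(-1,1)}+B^{1/2}\|\epsilon\|_{(1,B+2)}+\mathfrak e .$$
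Next divide the equation for $\tilde w$ by $U$, take real parts, and integrate against $\chi'(y+B+1)$. The time derivative disappears by the choice of $\vartheta$. Since $U'$ and $Y$ decay at $-\infty$,
$$|\tilde\lambda_0|\lesssim\|\epsilon\|_{(-B-2,-B)}+e^{-\tau B}n+\mathfrak e .$$

Let $\gamma=\tau/4$ and $z=\chi(B+1-|y|)\,\tilde w$. The commutator of the cutoff with $\mathcal L$ is of first order and is supported in $B\le|y|\le B+2$. The parts of $U'$ and $Y$ in $|y|\ge B$ have $L^2_\gamma$ norm $O(e^{-\gamma B})$. The last three estimates therefore give
$$\|iz_t-\mathcal Lz-\lambda_1iU'-\lambda_2iY\|_{L^2_\gamma}\lesssim e^{\gamma B}\|\epsilon\|_{(-B-2,-B)}+e^{-\gamma B}\big(n+\|z\|_{H^1_\gamma}+B^{1/2}\|\epsilon\|_{(1,B+2)}\big)+\mathfrak e .$$

We may assume $T>2$, since otherwise $D_k\lesssim\delta^2$. Multiply $z,\lambda_1,\lambda_2$ by a time cutoff supported in $[0,T]$ and equal to $1$ on $[1,T-1]$. The two end intervals cost $C_B\delta^2$. Take the Fourier transform in $t$. For almost every $\omega$ the transform of $z$ is in $H^2_\gamma$, by the equation. Lemma 5 and Plancherel's theorem give, for large $B$,
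$$\int_0^T\|z\|^2_{H^1_\gamma}dt\lesssim e^{\tau B/2}\mathcal F_{k-1}[a_k-B]+B^2e^{-\tau B/2}\Big(D_k+\sup_{1\le s\le B+2}\mathcal F_k[a_k+s]\Big)+C_B(\mathcal R+\delta^2D_k). \tag{26}$$

The right side of (26) also bounds $D_k$. Indeed $\vartheta=-\ell_0z$, so $\|w\|_{H^1(-1,1)}\lesssim\|z\|_{H^1_\gamma}$. The part of $n^2$ in $1\le|y|\le B$ is controlled by (25), because $e^{-\tau|y|}\le e^{-2\gamma y}$. The part in $|y|\ge B$ has time integral at most $e^{-\tau B}(\mathcal F_{k-1}[a_k-B]+\mathcal F_k[a_k+B])$.

**Step 3: induction.** Let $D$ be the largest $D_k$ among transparent solitons. It is finite because $T<\infty$. Insert (23) and (24) into the bound just obtained. The total coefficient of $D_k$ on the right is $O(B^2e^{-\tau B/2})+C_B\delta^2$. We absorb it by fixing $B$ large and then taking $\delta$ small.

The remaining term $\int e^{-\tau(d_k-s)}n_{k+1}^2dt$ is $O(\delta^2)$ if the gap $k$ is opening. If that gap is neutral, then $c_{k+1}^*$ is transparent and the term is $o(1)D$. Thus
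$$D_k\le C\mathcal R+o(1)D+\begin{cases}CD_{k-1}&\text{if the gap }k-1\text{ is neutral},\\0&\text{otherwise.}\end{cases}$$
Induction from left to right gives $D\le C\mathcal R+o(1)D$, so $D\lesssim\mathcal R$. ∎

## 6. The Toda energy and orbital stability

For a neutral gap put
$$q_k=e^{-\nu(c_k)d_k},\qquad\sigma_k=c_{k+1}-c_k,\qquad A_k=\nu_k^2M_{c_k^*}^2 .$$
Define
$$\mathcal J=\sum_{\rm neutral}\int_0^Tq_k\,dt,\qquad\mathcal N^2=\sum_{\rm neutral}\Big(n_k^2+n_{k+1}^2+\int_{|x-X_k|\le1}|\epsilon|^2+\sigma_k^2e^{-0.8\nu_kd_k}\Big).$$
In a neutral gap, $e^{-1.6\nu_kd_k}\lesssim\delta q_k$ by (15). Hence $\mathcal R\lesssim\delta^2+\delta\mathcal J$. We claim that
$$\int_0^T\mathcal N^2dt\lesssim\mathcal R\lesssim\delta^2+\delta\mathcal J. \tag{27}$$
Proposition 8 and (23) handle the first three terms of $\mathcal N^2$. For the fourth, (17) gives $d_k'=\sigma_k+O(n_k+n_{k+1})$ and $\sigma_k'=O(n_k+n_{k+1})$. Therefore
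$$0.8\nu_k\sigma_k^2e^{-0.8\nu_kd_k}\le-\frac d{dt}\big(\sigma_ke^{-0.8\nu_kd_k}\big)+C(n_k^2+n_{k+1}^2+I).$$
The boundary terms are $O(\delta^2)$, and (27) follows.

**The force in a neutral gap.** By the mean value theorem, $e^{-\nu(c_{k+1})d_k/2}=\sqrt{q_k}+O(\mathcal N)$. So (4) gives, in $H^1\times L^2$ on $|x-X_k|\le1$,
$$Q=(\eta_*,c_k^*\eta_*/2)+o(\sqrt{q_k})+O(\mathcal N),\qquad\eta_*=2M_{c_k^*}\sqrt{q_k}\cosh\big(\nu_k(x-X_k)\big).$$
Insert this in (20), use $X_k'=c_k^*+O(\delta)$, and integrate by parts in the leading term. Its density against $\partial_x\chi_k$ is
$$\mathcal T_2(\eta_*,c_k^*\eta_*/2)-\tfrac12(c_k^*)^2\eta_*^2-\tfrac12(\eta_*\eta_*')'=\tfrac14(\eta_*'^2-\nu_k^2\eta_*^2)=-A_kq_k .$$
Thus
$$\Phi_k=-A_kq_k+o(q_k)+O(\sqrt{q_k}\,\mathcal N+\mathcal N^2).$$
By (27), $\int_0^T|\Phi_k+A_kq_k|\,dt=o(\mathcal J+\delta)$. On the other hand, $\Phi_k=\sum_{j>k}m_j'$, so $|\int_0^T\Phi_k\,dt|\lesssim\delta$ by (21). Summing over the neutral gaps, we conclude that
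$$\mathcal J\lesssim\delta,\qquad\mathcal R+\int_0^T\mathcal N^2dt\lesssim\delta^2,\qquad\int_0^T|\Phi_k+A_kq_k|\,dt=o(\delta). \tag{28}$$

**The Toda energy.** Let $b_k=-1/p'(c_k^*)>0$ and
$$H=\frac12\sum_{k=1}^Nb_km_k^2+\sum_{\rm neutral}\frac{A_k}{\nu_k}q_k .$$
In a neutral gap, (17) and (21) give $d_k'=-(b_{k+1}m_{k+1}-b_km_k)+o(\delta)+O(\mathcal N)$. Hence
$$q_k'=\nu_k(b_{k+1}m_{k+1}-b_km_k)q_k+o(\delta)q_k+O(\mathcal Nd_kq_k).$$
The derivative of the first sum in $H$ is $\sum_k\Phi_k(b_{k+1}m_{k+1}-b_km_k)$. The leading terms cancel, leaving
$$|H'|\lesssim\delta\sum_{\rm opening}|\Phi_k|+\sum_{\rm neutral}\Big(\delta|\Phi_k+A_kq_k|+o(\delta)q_k+\mathcal Nd_kq_k\Big).$$
Since $d_k^2q_k\lesssim\delta^{1.8}$, Cauchy–Schwarz and (28) give $\int_0^T\mathcal Nd_kq_k\,dt\lesssim\delta^{2.4}$. With (22) and (28), this yields $H(t)\le H(0)+o(\delta^2)$.

In a neutral gap, $|q_k-e^{-2\mu_kd_k}|\lesssim\delta d_ke^{-0.99\nu_kd_k}=o(\delta^2)$. In an opening gap, $d_k$ increases. Therefore
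$$\sum m_k^2+\sum e^{-2\mu_kd_k}\le C\delta_0^2+o(\delta^2).$$

**End of the bootstrap.** Lemma 7 and (22) now give
$$\Delta(u(t))^2\le C_L\big(\delta_0^2+o(\delta^2)\big)+C\delta^2/L .$$
Fixing $L$ large and then taking $\delta$ small proves (14).

Take $\delta=4C\delta_0$, with $C\ge1$ the constant of (14). Then (14) improves the assumed bound to $3\delta/4$. The function $t\mapsto\Delta(u(t))$ is continuous, and its boundedness controls the norms in the continuation criterion. So the solution exists, with $\Delta(u(t))\le\delta$, for all $t\ge0$. Estimate (3) follows from (15) and (17).

## 7. Asymptotics and slow collisions

All the integral bounds above now hold with $T=\infty$. Since $I$ is integrable and the $d_k$ are Lipschitz, every $d_k\to\infty$.

Let $c_k^*$ be transparent. By Proposition 8 and (18), $\|w_k\|_{H^1(-B,B)}$ is bounded and square integrable at large times, for every $B$. By (16), $\partial_tw_k$ is bounded in $H^{-1}_{loc}$, so $w_k$ is uniformly continuous in time with values in $L^2_{loc}$. Hence $w_k\to0$ in $L^2_{loc}$, and therefore locally uniformly and weakly in $H^1_{loc}$. By (17), $a_k'-c_k\to0$.

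It remains to show that $c_k$ converges. The momentum $m_k$ converges, because all the $\Phi_j$ are integrable. Let
$$\psi=(\chi_{k-1}-\chi_k)\,\chi(|x-a_k|-2),$$
and apply Lemma 6 to its two pieces in $\Omega_{k-1}$ and $\Omega_k$. Every resulting term is integrable in time:

- terms near $a_k$, or near a neighbour of the same speed, by Proposition 8;
- terms in the middle of a gap, by (22), (28) and the integrability of $d_j^{-2}$ in opening gaps;
- terms involving a neighbour across an opening gap $j$, because they carry a factor $e^{-\tau d_j/3}$.

Hence $\int\psi hg$ converges. Now expand $\eta v$ as for (21). The terms linear in $\epsilon$ tend to zero by weak convergence and the decay of $R_k$. The corrections in $|x-a_k|\le3$ tend to zero because $w_k\to0$ uniformly and weakly in $H^1$ there. The tail terms tend to zero because the gaps diverge. Thus
$$p(c_k^*)+m_k-\int\psi hg-p(c_k)\to0 .$$
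So $p(c_k)$ converges, and since $p'(c_k^*)\ne0$, so does $c_k$. This completes the proof of Theorem 1. ∎

*Proof of Corollary 3.* By (5) and (7), $\Delta(u_0)\lesssim\delta_0$ for the speeds $(c,\dots,c)$. Theorem 1 gives the result for $t\ge0$. The map $u(t,x)\mapsto\overline{u(-t,-x)}$ preserves (1). It also preserves $\Delta$ for these speeds, since $\overline{U_c(-x)}=-U_c(x)$. This gives the result for $t\le0$. ∎
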